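# Reward-Free Exploration with Adaptively Chosen Rewards

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many episodes of exploration are needed in a tabular Markov decision process before one can plan for a sequence of reward functions. With $S$ states, $A$ actions and horizon $H$, the known answer is about $H^3SA/\varepsilon^2$ for a short list of rewards *fixed in advance* and small enough $\varepsilon$, and about $H^3S^2A/\varepsilon^2$ for *all* rewards at once. In practice a reward is usually revised after its designer has seen the policy it produces. Guarantees for fixed lists do not apply to such *adaptively chosen* rewards, and only the larger bound was available. We give an efficient algorithm that returns $\varepsilon$-optimal policies for $N$ adaptively chosen rewards after $\widetilde O(H^3SA\log N/\varepsilon^2)$ episodes, for every $\varepsilon\le1$. The bound has no lower-order term quadratic in $S$, which improves on earlier reward-agnostic bounds even for fixed rewards. Our main tool is a layered multiplicative weights estimator that answers adaptive queries about a distribution with error proportional to their standard deviation.

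We also prove a lower bound that holds already for fixed lists. Together with known reward-free algorithms, our results show that the minimax number of episodes is $\widetilde\Theta(H^3SA\min\{S,\log N\}/\varepsilon^2)$, whether or not the rewards are adaptive.

## 1 Introduction

Most of reinforcement learning theory assumes that the reward function is settled before learning begins. Reward-free exploration [JKSY20] removes this assumption. The learner first explores without any reward, and must later compute good policies for the rewards it is given, using only the data it already has. We work in the standard tabular model.

**Definition 1.1 (Episodic MDP).** An MDP has states $[S]$, actions $[A]$, horizon $H$ and initial state $s_1$. For each triple $x=(h,s,a)\in\mathcal X:=[H]\times[S]\times[A]$, it has an unknown distribution $P_x$ of the state that follows action $a$ in state $s$ at step $h$. A reward function is a map $r:\mathcal X\to[0,1]$. A policy is *$\varepsilon$-optimal* for $r$ if its expected total reward from $s_1$ is within $\varepsilon$ of the best possible.

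A main motivation for this model is that rewards are designed by trial and error [JKSY20, KMD+21]. An engineer writes a reward for a robot, sees that the resulting policy takes an unsafe shortcut, adds a penalty, and plans again. Algorithms use planners in the same way. For example, a Lagrangian method for a constrained problem adjusts its reward according to the constraints that the last policy violated. In both cases the number of rewards is modest, but each one depends on earlier outputs, and therefore on the exploration data.

### Fixed Rewards and Arbitrary Rewards

Existing guarantees are of two kinds. *Reward-free* algorithms succeed for all rewards simultaneously. They need $\widetilde\Theta(H^3S^2A/\varepsilon^2)$ episodes, by the upper bound of Ménard et al. [MDJ+21] and the lower bounds of Jin et al. [JKSY20] and Ridel and Cohen [RC26].

*Reward-agnostic* algorithms succeed for a list of $N$ rewards that is independent of the data. Zhang, Ma and Singla [ZMS20] achieved $\widetilde O(H^5SA\log N/\varepsilon^2)$ episodes. For polynomial $N$, Li, Yan, Chen and Fan [LYCF24] obtained the optimal leading term, and Ridel and Cohen [RC26] reduced their lower-order term to reach
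$$\widetilde O\left(\frac{H^3SA}{\varepsilon^2}+\frac{H^4S^2A}{\varepsilon}\right).\tag{1}$$

### Overfitting Through Reward Design

The independence assumption cannot simply be dropped. Suppose one action leads to a uniformly random one of $S$ states, and the planner uses the empirical distribution of $n\ge S$ such transitions. A user can reward a single state, offer a competing action with a sure payoff, and learn from the returned policy whether that state is overrepresented in the data. After $S$ rounds the user knows all the overrepresented states. Their empirical mass exceeds their true mass by order $\sqrt{S/n}$ in expectation, so one more reward exposes the same error as the worst reward would.

To our knowledge, the only guarantees for adaptive rewards came from collecting a new dataset for every reward, or from paying the reward-free price. This raises the question: is the extra factor of $S$ the cost of adaptivity, or only the cost of handling exponentially many rewards? We show that it is the latter.

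### Our Results

The formal model is in Section 2.3. The user may know the MDP and the algorithm, and sees all outputs, but does not see the exploration data.

**Theorem 1.2 (Main Upper Bound, Informal; full version in Section 5.4).** *For every $\varepsilon\in(0,1]$, there is an efficient algorithm that explores for $\widetilde O(H^3SA\log(N/\delta)/\varepsilon^2)$ episodes and then, with probability $1-\delta$, returns an $\varepsilon$-optimal policy for each of $N$ adaptively chosen rewards.*

For polynomially many adaptive rewards this saves a factor of $S$. For fixed rewards it removes the second term of (1). The same data can also be used to evaluate adaptively chosen policies (Section 5.5).

The algorithm never plans in an empirical model. It accesses each $P_x$ only through an estimator of expectations $P_x\cdot f$, which keeps state from one reward to the next. We show that such an estimator can be almost as accurate as Bernstein's inequality, even though each $f$ depends on earlier answers.

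**Theorem 1.3 (Adaptive Mean Estimation, Informal; full version in Section 5.2).** *From $n$ samples of a distribution $p$ on $[S]$, a deterministic algorithm can, with high probability, estimate $p\cdot f$ for $k$ adaptively chosen $f\in[0,1]^S$ with error*
$$\mathrm{polylog}(n,S)\cdot\left(\sqrt{\frac{\mathrm{Var}_p(f)\log k}{n}}+\frac{\log k}{n}\right).$$

The estimator splits its sample into $O(\log n)$ layers. Each layer predicts the answer by sending a reweighted query to the layer below. It uses its own sample to check the prediction, and updates its weights if the check fails. A layer that updates rarely reveals little about its sample. If two adjacent layers both reveal little, then the upper one has little to learn from the lower one, and it updates even more rarely. The bounds on the numbers of updates halve from layer to layer, and the top layer never updates.

We use the estimator twice, because exploration is itself an adaptive process. The bonuses that guide exploration depend on the data, and a uniform bound over them is what produces the $S^2$ term in (1). Treating the explorer as one more adaptive user removes that term.

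Our second result shows that the dependence on every parameter is right.

**Theorem 1.4 (Main Lower Bound, Informal; full version in Section 4).** *Any algorithm needs $\widetilde\Omega(H^3SA\min\{S,\log N\}/\varepsilon^2)$ episodes, even for a fixed list of $N$ rewards.*

### Related Works

Adaptive data analysis was initiated by Dwork et al. [DFH+15a]; see also [BNS+16]. Feldman and Steinke [FS17] gave guarantees that scale with the variance, with a $\sqrt k$ overhead in sample size.

The work closest to Theorem 1.3 is by Gribelyuk et al. [GLL+26]. They use a hierarchy of holdout samples that correct one another, analyzed through reference weights that depend on the whole transcript. On a domain of size $S$, they achieve additive error $\alpha$ with $\sqrt{\log S}\cdot\mathrm{polylog}(k/\alpha)/\alpha^2$ samples. Our estimator has a hierarchy of the same kind. Its error shrinks with the variance, which we need for the optimal power of $H$, and its sample size is linear in $\log k$. Their dependence on $\log S$ is better than ours.

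Each of our layers is an iterative database construction [GRU12] based on multiplicative weights [HR10]. Stacking such constructions so that the number of updates decays geometrically is a technique of Nikolov and Tang [NT26], who use it for private query release. Our analysis uses description length [DFH+15b, BH15] rather than privacy, and compares answers to a posterior mean as in [JLN+20]. The square-root form of accuracy, and the slicing argument that turns it into a variance bound, follow Feldman [Fel17].

On the reinforcement learning side, we use the $1/n$ exploration bonus of [MDJ+21]. We also follow [JKSY20, LYCF24] in replaying exploration policies, and [LYCF24] in planning pessimistically on a trimmed dataset. Chen and Zhang [CZ26] study the related problem of learning policies for a fixed collection of rewards. Our lower bound combines constructions from [JKSY20, DMKV21, RC26]. A factor of $\log N$ appears in the lower bound of [ZMS20], in a model with sampled rewards and with $H^2$ in place of $H^3$.

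## 2 Preliminaries

### 2.1 Notational Conventions

- For vectors $p,f\in\mathbb R^S$, we write $p\cdot f$ for the inner product. Products $gf$, square roots and minima of vectors are coordinatewise, and $(v)_+=\max\{v,0\}$.
- The letter $x$ always denotes a triple $(h,s,a)$, and $\mathrm{Var}_x(f)$ is the variance of $f$ under $P_x$.
- Policies are Markov and may be randomized. The probability that $\pi$ visits $x$ is $\mu^\pi(x)$.
- For a given reward, $V_h^\pi$ and $V_h^*$ are the value functions, with $V_{H+1}^\pi=0$, and $Q^\pi(x)=r(x)+P_x\cdot V_{h+1}^\pi$.
- $\widetilde O$ hides factors polylogarithmic in $S$, $A$, $H$, $1/\varepsilon$ and $\log(2N/\delta)$.

### 2.2 Basic Probabilistic Tools

The next two lemmas are standard. Their proofs are in Appendix A.

**Lemma 2.1 (Chernoff bounds).** *Let $X_1,\dots,X_K\in[0,1]$ be adapted to a filtration, and let $m_i$ be the conditional mean of $X_i$ given the past. Each of the following holds with probability at least $1-\delta$:*
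$$\sum_i m_i\le2\sum_iX_i+2\ln(1/\delta),\qquad\qquad\sum_iX_i\le2\sum_im_i+\ln(1/\delta).$$

**Lemma 2.2 (Conditioning on a convex set [Csi84]).** *Let $y$ be the empirical distribution of $n$ independent samples from $p$. Let $C$ be a convex set of distributions with $\Pr[y\in C]\ge e^{-b}$. Then some $z\in C$ satisfies $\|\sqrt z-\sqrt p\|_2^2\le b/n$.*

### 2.3 Interactive Planning

An algorithm first runs $K$ episodes with policies of its choice, observing no rewards. Then, for $t=1,\dots,N$, a user submits a reward $r_t$ and the algorithm returns a policy $\hat\pi_t$, without any further episodes.

An *adaptive* user chooses $r_t$ as an arbitrary function of the MDP, private randomness, and the algorithm's earlier outputs. An *oblivious* user submits a fixed list.

**Definition 2.3 (Accuracy).** The algorithm is *$(\varepsilon,\delta)$-accurate* against a class of users if, for every MDP and every such user, with probability at least $1-\delta$ every $\hat\pi_t$ is $\varepsilon$-optimal for $r_t$.

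Similarly, an *adaptive analyst* for an estimator chooses each query as a function of the distribution, earlier answers, and randomness independent of the estimator's sample.

## 3 Bellman Backups with Variance-Dependent Errors

Here we reduce both exploration and planning to controlling a single number. Given $\beta:\mathcal X\to[0,1]$, which measures how poorly each triple is known, define $U_{H+1}=0$ and
$$U_h(s)=\max_a\,\min\{1,\ \beta(x)+P_x\cdot U_{h+1}\},\qquad U(\beta)=U_1(s_1).$$
By induction, $U(\beta)$ is nondecreasing in $\beta$. The first lemma says that an optimistic policy collects a constant fraction of $U(\beta)$.

**Lemma 3.1 (Optimistic backups).** *Let $Q:\mathcal X\to[0,1]$, $W_{H+1}=0$ and $W_h(s)=\max_aQ(x)$. Suppose that for all $x$,*
$$\min\{1,\beta(x)+P_x\cdot W_{h+1}\}\le Q(x)\le2\beta(x)+P_x\cdot W_{h+1}+\tfrac14\mathrm{Var}_x(W_{h+1}).$$
*If $\pi$ is greedy with respect to $Q$, then $U(\beta)\le4\sum_x\mu^\pi(x)\beta(x)$.*

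*Proof.* The first inequality gives $W_h\ge U_h$ by backward induction.

Let $\phi(v)=v+v^2/2$, which is increasing and $2$-Lipschitz on $[0,1]$. Note that $P_x\cdot\phi(W_{h+1})=\phi(P_x\cdot W_{h+1})+\frac12\mathrm{Var}_x(W_{h+1})$. For the triple $x$ that $\pi$ chooses at $(h,s)$, the second inequality gives
$$\phi(W_h(s))\le\phi(P_x\cdot W_{h+1})+4\beta(x)+\tfrac12\mathrm{Var}_x(W_{h+1})=P_x\cdot\phi(W_{h+1})+4\beta(x).$$
Take expectations along $\pi$, sum over $h$, and use $U(\beta)\le W_1(s_1)\le\phi(W_1(s_1))$. ∎

The second lemma says that $U(\beta)$ controls the error of pessimistic planning.

**Lemma 3.2 (Pessimistic backups).** *Fix a reward $r$, a policy $\pi$, and $\gamma\in(0,\frac12]$. Let $Q\ge0$ and $0\le V_h\le H-h+1$ satisfy $V_h(s)\ge\sum_a\pi_h(a\mid s)Q(x)$ for all $h,s$. Suppose that for all $x$,*
$$0\le r(x)+P_x\cdot V_{h+1}-Q(x)\le\frac\gamma H\mathrm{Var}_x(V_{h+1})+H\beta(x).\tag{2}$$
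*Then $V_1^\pi(s_1)-V_1(s_1)\le2\gamma H+H\,U(\beta)$.*

*Proof.* Let $\phi(v)=v-\gamma v^2/H$. On $[0,H]$ it is concave and nonnegative, with slope in $[1-2\gamma,1]$. Also $\phi(P_x\cdot V_{h+1})=P_x\cdot\phi(V_{h+1})+\frac\gamma H\mathrm{Var}_x(V_{h+1})$. By (2),
$$\begin{aligned}\phi(Q(x))&\ge\phi\big(r(x)+P_x\cdot V_{h+1}\big)-\tfrac\gamma H\mathrm{Var}_x(V_{h+1})-H\beta(x)\\&\ge r(x)-2\gamma+P_x\cdot\phi(V_{h+1})-H\beta(x).\end{aligned}$$
Set $G_h=V_h^\pi-\phi(V_h)$. Since $Q^\pi\le H$ and $\phi\ge0$, we get
$$Q^\pi(x)-\phi(Q(x))\le\min\{H,\ 2\gamma+H\beta(x)+P_x\cdot G_{h+1}\}.$$
As $\phi$ is nondecreasing and concave, $G_h(s)$ is at most the average of the left side over $a\sim\pi_h(\cdot\mid s)$. Backward induction gives $G_h\le2\gamma(H-h+1)+HU_h$. Finally, $V_1^\pi-V_1\le G_1$. ∎

## 4 Lower Bound on the Number of Episodes

We hide an independent codeword in each of $\Omega(HSA)$ transition distributions. For each distribution and each candidate codeword, one reward tests whether the candidate is correct. Near-optimal policies for all these rewards reveal every codeword, while a single episode carries little information about them.

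**Theorem 1.4 (Main Lower Bound, Formal).** *Let $S\ge16$, $A\ge2$, $H\ge8\log_2S$, $\varepsilon\le1/6$ and $N\ge3HSA$. Every algorithm that is $(\varepsilon,1/2)$-accurate against oblivious users has*
$$K=\Omega\left(\frac{H^3SA}{\varepsilon^2}\min\left\{S,\ \ln\frac N{HSA}\right\}\right).$$

*Proof.* Put $d=\min\{\lfloor S/8\rfloor,\lfloor\ln(N/(HSA))\rfloor\}\ge1$, $T=\lfloor H/2\rfloor$ and $\alpha=24\varepsilon/T\le1$. Let $\ell$ be the power of two in $(S/8,S/4]$.

By Hoeffding's inequality, each $b\in\{\pm1\}^d$ has inner product greater than $d/2$ with at most an $e^{-d/8}$ fraction of the cube. Greedy selection therefore gives a set $\mathcal C\subseteq\{\pm1\}^d$ with $|\mathcal C|\ge e^{d/8}$ and pairwise inner products at most $d/2$.

*The MDP.* The states are $s_1$, a complete binary tree with $\ell$ leaves, $2d$ absorbing states $(i,\pm)$, and an absorbing *safe* state. This uses at most $S$ states. At $s_1$, action 1 stays and the other actions move to the root. At an internal node, action 1 moves left and the others move right. At a leaf, action 1 moves to the safe state.

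Call $x=(h,s,a)$ an *arm* if $s$ is a leaf, $a\ge2$, and $\log_2\ell+2\le h\le T$. Every arm can be reached with certainty. The number of arms is $M=(T-\log_2\ell-1)\ell(A-1)$, which lies in $[HSA/64,HSA]$.

Each arm $x$ has an independent uniform codeword $b^x\in\mathcal C$, and moves to $(i,\pm)$ with probability $(1\pm\alpha b_i^x)/(2d)$. At other steps, the actions $a\ge2$ at a leaf move to a uniformly random state $(i,\pm)$.

*The rewards.* For an arm $x=(h,s,a)$ and $v\in\mathcal C$, the reward $r_{x,v}$ pays $1$ at $x$ and at $(h,s,1)$. During each of the last $T$ steps, it also pays $1$ at the states $(i,v_i)$ and $\frac12+\frac{3\alpha}8$ at the safe state. It is zero elsewhere. There are $M|\mathcal C|\le HSA\cdot2^d\le N$ such rewards.

An episode takes at most one action at a leaf. Its expected return is

- $1+\frac T2\left(1+\alpha\,\frac{b^x\cdot v}d\right)$ if it uses $x$;
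- $1+\frac T2\left(1+\frac{3\alpha}4\right)$ if it uses $(h,s,1)$;
- at most $\frac T2(1+\alpha)$ otherwise.

Note that $T\alpha/8=3\varepsilon\le1/2$. If $v=b^x$, the first option beats the others by at least $3\varepsilon$, so an $\varepsilon$-optimal policy uses $x$ with probability at least $2/3$. If $v\ne b^x$, the second option beats the others by at least $3\varepsilon$, so this probability is at most $1/3$. The probability can be computed from the policy, because all moves up to the leaves are known. Hence, with probability at least $1/2$, the outputs determine all the codewords.

*Information.* By Fano's inequality, the mutual information between the codewords and the exploration transcript is at least $Md/16-\ln2\ge Md/64$. Here we used $M\ge16$.

On the other hand, this information is at most the expected KL divergence of the transcript from its law when all arms are uniform. Each episode uses at most one arm, whose divergence from uniform is at most its $\chi^2$ divergence, $\alpha^2$. The chain rule gives $K\alpha^2\ge Md/64$, as required. ∎

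For $N<3HSA$, the factor $\log N$ is logarithmic, and the bound $\Omega(H^3SA/\varepsilon^2)$ is known already for one reward [DMKV21].

## 5 Planning for Adaptive Rewards

We first build an estimator for a single distribution. We then use one copy per block of data to explore, and one copy per triple to plan.

### 5.1 Mean Estimation with Layered Samples

Given $n$ samples from a distribution $p$ on $[S]$, a bound $k$ on the number of queries, and $\delta\in(0,1)$, set
$$L=\lceil\log_2n\rceil+1,\qquad n'=\lfloor n/L\rfloor,\qquad\Lambda=\ln\frac{7knL}\delta,$$
$$\tau^2=\frac{1500L^2\Lambda\ln(48LS)}{n'},\qquad B_j=2^{L-j},\qquad\kappa_j=\frac{B_j\Lambda}{n'}.$$
Note that $L\le n$, so $n'\ge n/(2L)$.

Layer $j$ holds a weight vector $g_j$ and a measure $\nu_j$. It models its own sample as the previous layer's sample reweighted by $g_j$, plus $\nu_j$. We keep the weights bounded so that reweighted queries stay bounded. The measure $\nu_j$ supplies the mass that bounded weights cannot.

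> **Algorithm 1: LayeredMean**
>
> Take $L$ disjoint groups of $n'$ samples, with empirical distributions $y_1,\dots,y_L$. Initialize $g_j\equiv1$ and $\nu_j\equiv\kappa_j/S$. On a query $f\in[0,1]^S$:
>
> 1. Set $f_L=f$, and $f_{j-1}=g_jf_j$ for $j=L,\dots,1$. Set $a_0=0$.
> 2. For $j=1,\dots,L$, compute the prediction $u=a_{j-1}+\nu_j\cdot f_j$.
>    - If $|\sqrt{y_j\cdot f_j}-\sqrt u|\le j\tau$, set $a_j=u$.
>    - Otherwise, *update*. Let $\sigma=\mathrm{sign}(y_j\cdot f_j-u)$ and $\eta=\tau/(6(\sqrt u+L\tau))$, and set
>      $$a_j=\left(\tau\left\lfloor\sqrt{y_j\cdot f_j}/\tau\right\rfloor\right)^2,\qquad g_j\leftarrow\min\{g_je^{\eta\sigma f_j},1+1/L\},\qquad\nu_j\leftarrow\nu_je^{\eta\sigma f_j}.$$
>      If this is the $B_j$-th update of layer $j$, abort and answer $0$ from now on.
> 3. Output $a_L$.

We always have $0\le f_j\le(1+1/L)^L<3$. The *outcome* of a test in step 2 is either "no update" or the pair $(\sigma,a_j)$.

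The empirical distributions $y_j$ may be far from $p$. The first lemma replaces them with distributions that are close to $p$ and explain the run equally well.

**Lemma 5.1 (Reference distributions).** *For any adaptive analyst, with probability at least $1-\delta$ there are distributions $z_1,\dots,z_L$ with the following properties. For each $j$, we have $\|\sqrt{z_j}-\sqrt p\|_2^2\le\kappa_j$, and every test of layer $j$ in the run has the same outcome with $z_j$ in place of $y_j$.*

*Proof.* Fix $j$, and condition on the analyst's randomness and on the samples of the other layers. The *record* of layer $j$ lists the query index, $\sigma$ and $a_j$ for each of its updates. The sample $y_j$ affects the run only through test outcomes, so the record determines the whole run.

Since $\tau^2\ge1/n$, an update has at most $1+\sqrt{3n}\le3n$ possible values of $a_j$. So there are at most $(6kn+1)^{B_j}\le(7kn)^{B_j}$ records. Those of probability less than $e^{-B_j\Lambda}$ have total probability at most $(\delta/L)^{B_j}\le\delta/L$.

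Consider any other record $\omega$, and let $C_\omega$ be the set of distributions that produce $\omega$ when used as $y_j$. In the run determined by $\omega$, each test of layer $j$ has a fixed $f_j$ and $u$. Its outcome says exactly that $y_j\cdot f_j$ lies in a certain interval. By induction over the tests, $C_\omega$ is the intersection of these constraints, and so it is convex. Lemma 2.2 gives $z_j\in C_\omega$ with $\|\sqrt{z_j}-\sqrt p\|_2^2\le B_j\Lambda/n'$. A union bound over $j$ completes the proof. ∎

The rest of the analysis is deterministic. Assume the event of Lemma 5.1, and put $z_0=0$. Whenever layer $j$ has processed a query, we have
$$\big|\sqrt{a_j}-\sqrt{z_j\cdot f_j}\big|\le j\tau.\tag{3}$$
This also holds for $j=0$. At each update of layer $j$, we also have
$$\sigma\big(\sqrt{z_j\cdot f_j}-\sqrt u\big)>j\tau.\tag{4}$$

**Lemma 5.2 (Counting updates).** *On the event of Lemma 5.1, each layer $j$ makes fewer than $B_j$ updates.*

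*Proof.* Fix $j$, and write $z=z_{j-1}$, $z'=z_j$, $\kappa=\kappa_j$, $g=g_j$ and $\nu=\nu_j$. We have
$$\|\sqrt{z'}-\sqrt z\|_2^2\le6\kappa.\tag{5}$$
For $j\ge2$ this follows from the triangle inequality and $\kappa_{j-1}=2\kappa$. For $j=1$ the left side is $1$, and $\kappa_1\ge1$.

Split $z'=\xi+\zeta$, where $\xi=\min\{z',(1+1/L)z\}$. For nonnegative vectors, let $D(v\|v')=\sum_s\big(v_s\ln(v_s/v'_s)-v_s+v'_s\big)\ge0$, where terms with $v_s=v'_s=0$ vanish. We use the potential
$$\Phi=D(\xi\,\|\,gz)+D(\zeta\,\|\,\nu).$$

*Initial value.* For $c\in[0,2]$ we have $c\ln c-c+1\le(c-1)^2\le6(\sqrt c-1)^2$. Apply this with $c=\xi_s/z_s$. Since $|\sqrt{\xi_s}-\sqrt{z_s}|\le|\sqrt{z'_s}-\sqrt{z_s}|$, (5) gives $D(\xi\|z)\le36\kappa$.

Where $\zeta_s>0$, we have $1-z_s/z'_s>1/(L+1)$, and therefore
$$\zeta_s\le z'_s-z_s=\big(\sqrt{z'_s}-\sqrt{z_s}\big)^2\,\frac{\big(1+\sqrt{z_s/z'_s}\big)^2}{1-z_s/z'_s}\le4(L+1)\big(\sqrt{z'_s}-\sqrt{z_s}\big)^2.$$
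So $\zeta$ has total mass at most $48L\kappa$, and initially $D(\zeta\|\nu)\le48L\kappa\ln(48LS)+\kappa$. Altogether, the initial potential is at most $60L\kappa\ln(48LS)$.

*Progress.* Consider an update. Put $w=(gz+\nu)\cdot f_j$ and $w'=z'\cdot f_j$, using the values of $g$ and $\nu$ before the update.

By (3) for layer $j-1$, we have $|\sqrt{a_{j-1}}-\sqrt{(gz)\cdot f_j}|\le(j-1)\tau$. Adding the same nonnegative number under both roots can only shrink their difference. Thus
$$|\sqrt u-\sqrt w|\le(j-1)\tau.\tag{6}$$
Together with (4), this gives $\sigma(\sqrt{w'}-\sqrt w)>\tau$. Setting $R=\max\{\tau,\sqrt w\}$, we get
$$\sigma(w'-w)\ge\tau\big(\sqrt{w'}+\sqrt w\big)\ge\tau R.$$

We have $\eta f_j\le1$, and $e^c-1\le c+c^2$ for $|c|\le1$. Also $f_j^2\le3f_j$. So the multiplicative step changes $\Phi$ by
$$-\eta\sigma w'+(gz+\nu)\cdot\big(e^{\eta\sigma f_j}-1\big)\le-\eta\sigma(w'-w)+3\eta^2w.$$
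Clipping $g$ at $1+1/L$ cannot increase $\Phi$, because $\xi\le(1+1/L)z$ and $D(v\|v')$ is increasing in $v'_s$ for $v'_s\ge v_s$.

By (6), $\sqrt w\le\sqrt u+L\tau\le2LR$. Hence $\eta\sqrt w\le\tau/6$ and $\eta\ge\tau/(12LR)$. The first bound gives $3\eta^2w\le\eta\tau R/2$. So $\Phi$ drops by at least $\eta\tau R/2\ge\tau^2/(24L)$.

Since $\Phi\ge0$, the number of updates is at most
$$\frac{1440L^2\kappa\ln(48LS)}{\tau^2}=\frac{1440}{1500}B_j<B_j.\qquad∎$$

**Theorem 5.3 (Accuracy of LayeredMean).** *Let $\theta=(L+1)\tau$, so that $\theta^2\le12000L^5\Lambda\ln(48LS)/n$. For any adaptive analyst, with probability at least $1-\delta$, the answer $a$ to every query $f$ satisfies $|\sqrt a-\sqrt{p\cdot f}|\le\theta$.*

*Proof.* By Lemmas 5.1 and 5.2, with probability at least $1-\delta$ the algorithm never aborts and (3) holds for $j=L$. By the triangle inequality,
$$\big|\sqrt{z_L\cdot f}-\sqrt{p\cdot f}\big|\le\big\|(\sqrt{z_L}-\sqrt p)\sqrt f\big\|_2\le\sqrt{\kappa_L}\le\tau.\qquad∎$$

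### 5.2 Confidence Intervals That Scale with the Variance

Theorem 5.3 is most accurate on queries with a small mean. To exploit a small variance, we center the query and cut it into slices with small means, as in [Fel17]. We call the resulting procedure **Interval**.

**Theorem 1.3 (Adaptive Mean Estimation, Formal).** *Let $\Gamma(n,k,\delta)=C\ln^8(2nS)\ln(2kn/\delta)$, for a large enough absolute constant $C$. Given $n$ samples from $p$, Interval answers each of $k$ adaptive queries $f\in[0,1]^S$ with numbers $\mathrm{lo},\mathrm{hi}\in[0,1]$. With probability at least $1-\delta$, for every query and every $\gamma\in(0,1]$,*
$$\mathrm{lo}\le p\cdot f\le\mathrm{hi},\qquad\mathrm{hi}-\mathrm{lo}\le\gamma\,\mathrm{Var}_p(f)+\frac{\Gamma(n,k,\delta)}{\gamma n}.$$
*Each query takes $O(S\log^2(2n))$ arithmetic operations.*

*Proof.* Run Algorithm 1 with a budget of $(2L+1)k$ queries, and assume the event of Theorem 5.3. An answer $a$ to a query with mean $w$ gives the interval $[(\sqrt a-\theta)_+^2,(\sqrt a+\theta)^2]$. This interval contains $w$ and has width at most $4\theta\sqrt w+4\theta^2$.

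First query $f$, and let $c$ be the answer clipped at $1$. Then $|c-p\cdot f|\le2\theta$. So $\varsigma:=\sqrt{p\cdot(f-c)^2}$ is at most $\sqrt{\mathrm{Var}_p(f)}+2\theta$.

For each of $\psi=(f-c)_+$ and $\psi=(c-f)_+$, write
$$\psi=\min\{\psi,2^{-L}\}+\sum_{i=1}^L2^{-i}\psi_i,\qquad\psi_i=\min\{1,(2^i\psi-1)_+\}.$$
The first term has mean in $[0,\theta^2]$, because $2^{-L}\le1/n\le\theta^2$. By Markov's inequality, $p\cdot\psi_i\le4^i\varsigma^2$. Querying $\psi_i$ therefore gives an interval for $2^{-i}p\cdot\psi_i$ of width at most $4\theta\varsigma+4\cdot2^{-i}\theta^2$.

Combine these intervals according to $f=c+(f-c)_+-(c-f)_+$, and clip the endpoints to $[0,1]$. The result contains $p\cdot f$, and its width is at most
$$8L\theta\varsigma+10\theta^2\le8L\theta\sqrt{\mathrm{Var}_p(f)}+26L\theta^2\le\gamma\,\mathrm{Var}_p(f)+\frac{42L^2\theta^2}\gamma.$$
Finally, $42L^2\theta^2\le\Gamma(n,k,\delta)/n$ when $C$ is large enough. ∎

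### 5.3 Exploration as an Adaptive Analyst

We now fix the parameters of the full algorithm. For an integer $K_0$, put
$$\rho=\lceil1/\varepsilon\rceil,\qquad\delta'=\frac\delta{HSA(K_0+4)},\qquad\Gamma=\Gamma\big(\rho HK_0,\max\{K_0,N\},\delta'\big),\qquad m=\lceil16\Gamma\rceil.$$
Let $K_0$ be the least positive integer satisfying
$$K_0\ge16H^3SA\,m\,(3+\ln K_0)/\varepsilon.\tag{7}$$
Since $m$ is at most $\ln(2N/\delta)$ times a polylogarithmic function of $K_0SAH/\varepsilon$, we have $K_0=\widetilde O(H^3SA\log(2N/\delta)/\varepsilon)$. Note also that $m\ge16\ln(1/\delta')$.

Every instance of Interval below has query budget $\max\{K_0,N\}$, failure probability $\delta'$, and at most $\rho HK_0$ samples. So its guarantee holds with the same $\Gamma$.

An estimator's sample must influence the rest of the algorithm only through its answers. A transition inside a trajectory violates this, because it determines which triples are visited next. We therefore keep just one transition from each exploration episode. This costs a factor of $H$, which (7) already includes.

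> **Algorithm 2: Explore**
>
> Let $n(x)$ count the transitions stored at $x$. Let $\beta(x)=\min\{1,m/n(x)\}$, with $\beta(x)=1$ if $n(x)=0$. For each $l\ge0$, the transitions numbered $2^l+1,\dots,2^{l+1}$ at $x$ form a *block*. Each complete block gets its own instance of Interval. For $i=1,\dots,K_0$:
>
> 1. Set $W_{H+1}=0$. For $h=H,\dots,1$, compute $Q(x)$ as follows, and set $W_h(s)=\max_aQ(x)$.
>    - If $n(x)<m$, set $Q(x)=1$.
>    - Otherwise, query the last complete block of $x$ with $W_{h+1}$, and set $Q(x)=\min\{1,\beta(x)+\mathrm{hi}\}$.
> 2. Run the greedy policy $\pi_i$ for one episode. Choose a step uniformly from $[H]$. Store the triple $x_i$ visited at that step and the next state, and discard the rest of the episode.

**Lemma 5.4 (Coverage).** *Let $n$ and $\beta$ denote their final values. Except with probability $HSA(K_0+2)\delta'$, we have $U(\beta)\le\varepsilon/(2H)$, and every $x$ with $n(x)\ge m$ satisfies $\sum_i\mu^{\pi_i}(x)\ge Hn(x)/4$.*

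*Proof.* We can generate the run as follows without changing its law. Draw in advance an independent sequence of samples from each $P_x$. In episode $i$, produce $x_i$ using fresh randomness, and store the next unread element of the sequence for $x_i$.

In this description, a block affects the run only through the answers of its own estimator. The rest of the algorithm is thus an adaptive analyst for that estimator, and asks at most $K_0$ queries. By Theorem 1.3, all the estimators are correct except with probability $HSAK_0\delta'$.

Let $\beta_i$ be the value of $\beta$ before episode $i$. When $n(x)\ge m$, the last complete block has more than $n(x)/4$ samples. Taking $\gamma=1/4$ gives
$$0\le\mathrm{hi}-P_x\cdot W_{h+1}\le\tfrac14\mathrm{Var}_x(W_{h+1})+\frac{16\Gamma}{n(x)}\le\tfrac14\mathrm{Var}_x(W_{h+1})+\beta_i(x).$$
So the hypothesis of Lemma 3.1 holds for these $x$. It holds trivially when $n(x)<m$, since then $Q(x)=\beta_i(x)=1$. As $\beta\le\beta_i$, we obtain
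$$K_0\,U(\beta)\le4\sum_i\sum_x\mu^{\pi_i}(x)\beta_i(x).$$

Given the earlier episodes, $x_i=x$ with probability $\mu^{\pi_i}(x)/H$. Grouping the episodes by $x_i$ shows that $\sum_i\beta_i(x_i)\le HSA\,m(2+\ln K_0)$. By Lemma 2.1, except with probability $\delta'$,
$$K_0\,U(\beta)\le8H\big(HSA\,m(2+\ln K_0)+\ln(1/\delta')\big)\le8H^2SA\,m(3+\ln K_0).$$
Now (7) gives the first claim.

Lemma 2.1 also gives $n(x)\le\frac2H\sum_i\mu^{\pi_i}(x)+\ln(1/\delta')$ for all $x$, except with probability $HSA\delta'$. Since $m\ge2\ln(1/\delta')$, the second claim follows. ∎

### 5.4 The Main Algorithm

The data used for planning come from replaying the exploration policies. We can now keep all $H$ transitions of an episode, because the sample sizes are fixed before the replay starts.

> **Algorithm 3: Interactive Planning**
>
> 1. Run Algorithm 2. Call $x$ *covered* if $n(x)\ge m$.
> 2. Run each of $\pi_1,\dots,\pi_{K_0}$ for $16\rho$ new episodes. For each covered $x$, start an instance of Interval on the first $\rho Hn(x)$ transitions from $x$ in these episodes. Fail if there are too few.
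> 3. On each reward $r$, set $V_{H+1}=0$. For $h=H,\dots,1$, compute $Q(x)$ as follows, and set $V_h(s)=\max_aQ(x)$.
>    - If $x$ is not covered, set $Q(x)=r(x)$.
>    - Otherwise, query the instance for $x$ with $V_{h+1}/H$, and set $Q(x)=\min\{H-h+1,\ r(x)+H\cdot\mathrm{lo}\}$.
>
>    Return the greedy policy $\hat\pi$ and the value $V_1(s_1)$.

**Theorem 1.2 (Main Upper Bound, Formal).** *Let $\varepsilon\in(0,1]$, $\delta\in(0,1)$ and $N\ge1$. Algorithm 3 uses at most*
$$\frac{33K_0}\varepsilon=\widetilde O\left(\frac{H^3SA\log(2N/\delta)}{\varepsilon^2}\right)$$
*episodes. Against any adaptive user, with probability at least $1-\delta$, its outputs for all $N$ rewards satisfy*
$$V_1^*(s_1)-\varepsilon\le V_1(s_1)\le V_1^{\hat\pi}(s_1).$$
*In particular, it is $(\varepsilon,\delta)$-accurate. Each reward is processed in $\widetilde O(HS^2A)$ arithmetic operations.*

*Proof.* The number of episodes is $(1+16\rho)K_0\le33K_0/\varepsilon$. The running time follows from Theorem 1.3. Condition on a run of Algorithm 2 that satisfies the conclusion of Lemma 5.4.

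*There are enough samples.* The number of visits to a covered $x$ in step 2 is a sum of independent indicators, with mean at least $4\rho Hn(x)$. By Lemma 2.1, it is at least $2\rho Hn(x)-\ln(1/\delta')\ge\rho Hn(x)$, except with probability $\delta'$.

*The estimators are correct.* Generate step 2 from new, independent sequences of samples from each $P_x$, with successive visits to $x$ reading successive elements. Consider an idealized planner that gives the instance for $x$ the first $\rho Hn(x)$ elements of its sequence, whether or not they were read.

For the idealized planner, these samples affect the interaction only through that instance's answers. The user and the other instances together form an adaptive analyst asking $N$ queries. So each instance is correct except with probability $\delta'$. The real and idealized planners coincide whenever there are enough samples. Including Lemma 5.4, the total failure probability is at most $HSA(K_0+4)\delta'=\delta$.

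*The policies are near-optimal.* Assume that no failure occurs. Fix a reward, and let $\gamma=\varepsilon/(4H)$. We always have $0\le V_h\le H-h+1$. For covered $x$, Theorem 1.3 gives
$$0\le P_x\cdot V_{h+1}-H\cdot\mathrm{lo}\le\frac\gamma H\mathrm{Var}_x(V_{h+1})+H\cdot\frac\Gamma{\gamma\rho Hn(x)}.$$
The last fraction is at most $4\Gamma/n(x)\le\beta(x)$. The first inequality also shows that $r(x)+H\cdot\mathrm{lo}\le H-h+1$, so the minimum in step 3 has no effect. Thus (2) holds for covered $x$. It holds for the other $x$ because $\beta(x)=1$.

The left side of (2) gives $V_h\le V_h^{\hat\pi}$ by backward induction. Lemma 3.2, applied to an optimal policy, gives
$$V_1^*(s_1)-V_1(s_1)\le2\gamma H+H\,U(\beta)\le\varepsilon.\qquad∎$$

When $\log N>S$, we can instead use the algorithm of [MDJ+21]. For $\varepsilon\le1$ and constant $\delta$, it returns $\varepsilon$-optimal policies for all rewards simultaneously after $\widetilde O(H^3S^2A/\varepsilon^2)$ episodes. Combining this with our two bounds determines the minimax rate.

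**Corollary 5.5.** *Fix $\delta=1/10$. Under the assumptions of Theorem 1.4, the least number of episodes needed for $(\varepsilon,\delta)$-accuracy is*
$$\frac{H^3SA}{\varepsilon^2}\min\{S,\log N\}$$
*up to factors polylogarithmic in $SAH/\varepsilon$, against both oblivious and adaptive users.*

### 5.5 Adaptive Policy Evaluation

A user who is tuning a reward will often want to test a policy on other rewards as well. The same data support this.

**Corollary 5.6.** *Suppose that any of the $N$ requests may instead be an adaptively chosen pair $(r,\pi)$. With the same number of episodes and the same success probability, the algorithm can also answer every such request with a number in $[V_1^\pi(s_1)-\varepsilon,\ V_1^\pi(s_1)]$.*

*Proof.* In step 3, set $V_h(s)=\sum_a\pi_h(a\mid s)Q(x)$ and return $V_1(s_1)$. The proof of (2) is unchanged. Its left side gives $V_1\le V_1^\pi$, and Lemma 3.2 applied to $\pi$ gives the other inequality. ∎

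## A Additional Proofs

*Proof of Lemma 2.1.* By convexity, the conditional expectations of $e^{-X_i}$ and $e^{X_i}$ are at most $1-(1-1/e)m_i\le e^{-m_i/2}$ and $1+(e-1)m_i\le e^{2m_i}$, respectively. Hence both $\exp\sum_i(m_i/2-X_i)$ and $\exp\sum_i(X_i-2m_i)$ have expectation at most $1$. Apply Markov's inequality to each. ∎

*Proof of Lemma 2.2.* Let $\mathcal Q$ be the law of the samples conditioned on $y\in C$, and let $z=\mathbb E[y\mid y\in C]$. This is a finite convex combination of points of $C$, so $z\in C$. By symmetry, every marginal of $\mathcal Q$ equals $z$. Relative entropy to a product measure is at least the sum of the relative entropies of the marginals, so
$$n\,\mathrm{KL}(z\|p)\le\mathrm{KL}(\mathcal Q\|p^{\otimes n})=\ln\frac1{\Pr[y\in C]}\le b.$$
By Jensen's inequality,
$$\mathrm{KL}(z\|p)\ge-2\ln\sum_s\sqrt{z_sp_s}\ge2-2\sum_s\sqrt{z_sp_s}=\|\sqrt z-\sqrt p\|_2^2.\qquad∎$$
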